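\documentclass[twocolumn,amsfonts,amsmath,amssymb,floatfix]{revtex4-1}
\usepackage{bm}
\newcommand{\be}{\bm{e}}
\newcommand{\bgamma}{\bm{\gamma}}
\newcommand{\bGamma}{\bm{\Gamma}}
\newcommand{\bpi}{\bm{\pi}}
\newcommand{\cT}{c_{\rm T}^2}
\newcommand{\cL}{c_{\rm L}^2}
\newcommand{\hh}{\hat h}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title{A well-posed Hamiltonian tetrad approach to numerical relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hamilton's tetrad approach to general relativity evolves the 12 spatial components of the vierbein and 12 conjugate momenta. This paper gives an explicit local Hamiltonian for the same 24 variables whose nonlinear vacuum equations are symmetric hyperbolic, on and off the constraint surface. No variable and no constraint is added. The construction works in every spacetime dimension from three upward, for any lapse that increases with the volume element, and it retains a full set of gauge source functions. The Lorentz gauge is fixed by a condition on the time component of the Lorentz connection. That component cannot simply be prescribed. If it is, the original equations fail to be strongly hyperbolic, with or without prolongation, and so does every local Hamiltonian gauge fixing quadratic in momenta and gradients. The obstruction is a spin-spin interaction among violations of the Gaussian constraints. An auxiliary vector field cancels it, giving a second symmetric hyperbolic Hamiltonian system in which the time component of the connection is arbitrary.
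\end{abstract}


\maketitle

\section{Introduction}

This paper concerns the problem of evolving a tetrad by equations that are both Hamiltonian and well posed. Hamiltonian structure makes canonical transformations and symplectic integrators available. Well-posedness must hold for data that violate the constraints, because numerical data always do.

Hamilton \cite{Hamilton} took as coordinates the 12 spatial components of the vierbein, with no restriction on the boost or rotation of the frame. His equations consist of 24 equations of motion, 10 constraints, and 6 identities. The time components $\be_t$ of the vierbein and $\bGamma_t$ of the Lorentz connection can serve as gauge variables. He did not establish hyperbolicity of the 24 equations. He argued instead that adding six variables turns them into the hyperbolic system of Wahlquist, Estabrook, Robinson, Buchman and Bardeen (WEBB) \cite{ERW,BB}.

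Several other hyperbolic frame systems are known \cite{ILR,YS,Peshkov,Shaw}. They are obtained by adjusting the equations of motion, rather than as the flow of a Hamiltonian. Hamilton's phase space is also that of the teleparallel equivalent of general relativity. For Hamilton's equations of that theory, Cheng \& Guzm\'an \cite{CG} recently proved strong hyperbolicity of a gauge-fixed linearization in one spatial dimension.

More is known in metric variables. Brown \cite{Brown08} obtained strongly hyperbolic Hamiltonians by making the lapse and shift canonical coordinates, and Hilditch \& Richter \cite{HR12} found symmetric hyperbolic ones. Richter \cite{Richter} found a strongly hyperbolic Hamiltonian with a dynamical shift and a fixed densitized lapse. All of these enlarge the phase space and add constraints.

The main idea here is that the tetrad phase space needs no enlargement. The boost of the frame can carry the shift, and three of the Gaussian constraints then act as its momenta. There are three results.

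(A) An explicit Hamiltonian for Hamilton's 24 variables has symmetric hyperbolic equations, a well-posed nonlinear Cauchy problem, and propagating constraints.

(B) With $\be_t$ and $\bGamma_t$ prescribed, the equations of \cite{Hamilton} are not strongly hyperbolic, even after prolongation. No Hamiltonian gauge fixing in a broad class is strongly hyperbolic if the rotational part of $\bGamma_t$ is prescribed, whatever the lapse and shift.

(C) With a dynamical lapse and shift and one auxiliary vector field, there is a symmetric hyperbolic Hamiltonian system in which all of $\bGamma_t$ is prescribed.

The results are for vacuum with a cosmological constant $\Lambda$, on a spatial torus, and they are local in time. Matter and its torsion are not treated, and no numerical experiments are reported.

The Hamiltonian is constructed in \S\ref{grav}, and (A) is proved in \S\ref{hyp}. Results (B) and (C) are proved in \S\ref{presc}, and \S\ref{comp} compares the formalisms. Three supporting calculations are placed in Appendices.

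\section{Gravitational equations}
\label{grav}

Space is the torus of dimension $d\ge2$, and $16\pi G=1$. Indices $k,l$ are Lorentz and $\kappa,\lambda,\mu,\nu$ are coordinate indices. Their spatial parts are $a,b,c$ and $\alpha,\beta,\gamma$. Repeated indices are summed over all values, and the signature is $(-,+,\dots,+)$.

\subsection{Coordinates and momenta}

The coordinates are the components $e^k{}_\alpha$ of the spatial line interval $\be_\alpha=e^k{}_\alpha\bgamma_k$, where $\bgamma_k$ are the tetrad axes. The spatial metric $q_{\alpha\beta}=\be_\alpha\cdot\be_\beta$ is assumed positive definite, with determinant $q$, and it raises spatial coordinate indices. The orientation is fixed by $\det e^a{}_\alpha>0$. With $\bm n$ the future unit normal, the lapse $N$ and shift $N^\alpha$ are defined by
\begin{equation}
 \be_t=N\bm n+N^\alpha\be_\alpha .
\end{equation}

Hamilton's momentum $\bpi=-\be\wedge\bGamma$ has, up to normalization, the components defined by
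\begin{equation}
\label{pidef}
 \pi_k{}^\alpha\,\delta e^k{}_\alpha
 =2\,\Gamma^{kl}{}_\alpha\,\delta\bigl(\sqrt q\,n_k e_l{}^\alpha\bigr).
\end{equation}
Appendix~\ref{mom} shows that the canonical transformation
\begin{equation}
\label{pdef}
 p_k{}^\alpha=\pi_k{}^\alpha-\frac{\delta W}{\delta e^k{}_\alpha},
 \quad
 W=2\!\int\!\sqrt q\,e_l{}^\alpha\partial_\alpha n^l ,
\end{equation}
leads to the usual tensorial momentum of canonical vierbein gravity \cite{DI}. The Gaussian constraints are the vanishing of
\begin{equation}
 G^{kl}=\tfrac12\bigl(p^{k\alpha}e^l{}_\alpha-p^{l\alpha}e^k{}_\alpha\bigr).
\end{equation}
When they hold, $p_k{}^\alpha\delta e^k{}_\alpha=P^{\alpha\beta}\delta q_{\alpha\beta}$, where $P^{\alpha\beta}$ is the Arnowitt-Deser-Misner (ADM) momentum. The Hamiltonian and momentum constraints are then the vanishing of
\begin{subequations}
\label{constraints}
\begin{align}
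 C&=\frac1{\sqrt q}\Bigl(P^{\alpha\beta}P_{\alpha\beta}-\frac{P^2}{d-1}\Bigr)
   -\sqrt q\,(R-2\Lambda),\\
 C_\alpha&=-2D_\beta P^\beta{}_\alpha .
\end{align}
\end{subequations}
Here $R$ and $D_\alpha$ are the scalar curvature and covariant derivative of $q_{\alpha\beta}$.

\subsection{Lapse and shift}

The axis $\bgamma_0$ is parallel to $\bm n+V^\alpha\be_\alpha$, with velocity
\begin{equation}
 V^\alpha=\frac{e_0{}^\alpha}{(1+e_{0\beta}e_0{}^\beta)^{1/2}} .
\end{equation}
The square matrix $e^a{}_\alpha$ satisfies $e^a{}_\alpha e^a{}_\beta=q_{\alpha\beta}+e_{0\alpha}e_{0\beta}$. It is therefore a rotation $O\in SO(d)$ times the positive square root of that matrix. The map $e^k{}_\alpha\mapsto(q_{\alpha\beta},V^\alpha,O)$ is a diffeomorphism onto the set where $q_{\alpha\beta}$ is positive definite and $|V|<1$.

Fix the lapse and shift algebraically by
\begin{equation}
\label{lapse}
 N={\cal N}(t,x,\sqrt q),\qquad N^\alpha=\bar N^\alpha(t,x)+NV^\alpha .
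\end{equation}
The vector $\bar N^\alpha$ is arbitrary, and ${\cal N}$ is any smooth positive function with
\begin{equation}
 \sigma\equiv\frac{\partial\ln{\cal N}}{\partial\ln\sqrt q}>0 .
\end{equation}
Examples are a densitized lapse, $\sigma=1$, and the algebraic law $N=1+\ln q$ where it is positive, $\sigma=2/N$. Equation~(\ref{lapse}) makes $\be_t-\bar N^\alpha\be_\alpha$ parallel to $\bgamma_0$. Thus for $\bar N^\alpha=0$ the tetrad observers stay at fixed spatial coordinates.

The variables $(q_{\alpha\beta},N^\alpha,O)$ are now coordinates on the space of spatial vierbeins. Their momenta $P^{\alpha\beta}$, $y_\alpha$, and $\rho_{ab}=-\rho_{ba}$ are defined by
\begin{equation}
\label{point}
 p_k{}^\alpha\delta e^k{}_\alpha
 =P^{\alpha\beta}\delta q_{\alpha\beta}+y_\alpha\delta N^\alpha
 +\rho_{ab}(\delta O\,O^\top)_{ab}.
\end{equation}
The variations with $\delta q_{\alpha\beta}=0$ are precisely the Lorentz transformations. Hence the Gaussian constraints are equivalent to $y_\alpha=\rho_{ab}=0$.

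\subsection{Hamiltonian}

Define
\begin{equation}
 m=\frac{d-1}{d},\qquad \nu=\sigma+2m-1,
\end{equation}
and the two squared speeds
\begin{equation}
\label{speeds}
 \cL=\frac{\sigma^2}{\sigma+\nu},\qquad
 \cT=\frac{\nu^2}{2m(\sigma+\nu)} .
\end{equation}
These are positive functions of $t$, $x$, and $q$, and they satisfy
\begin{equation}
\label{speedid}
 1-\cL=2m\,(1-\cT).
\end{equation}
Let $\Delta^\alpha$ be the Christoffel symbol of $q_{\alpha\beta}$ contracted on its lower indices. Let $f^\alpha$ and $\Omega_{ab}=-\Omega_{ba}$ be arbitrary smooth functions of $t$ and $x$, and put
\begin{align}
\label{Udef}
 U^\alpha={}&N^\beta\partial_\beta N^\alpha
 +N^2\bigl[\cT\Delta^\alpha-\partial^\alpha\ln N\nonumber\\
 &+(\cL-\cT)\,\partial^\alpha\ln\sqrt q+f^\alpha\bigr].
\end{align}
The Hamiltonian is
\begin{align}
\label{H}
 H=\int\Bigl[&NC+N^\alpha C_\alpha+y_\alpha U^\alpha
 -\frac{\cT N^3}{2\sqrt q}\,y_\alpha y^\alpha\nonumber\\
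 &+\rho_{ab}\bigl(\Omega+\bar N^\alpha\partial_\alpha O\,O^\top\bigr)_{ab}\Bigr].
\end{align}
Equations~(\ref{pdef}) and~(\ref{point}) express it in terms of $e$ and $\pi$. If (\ref{lapse}) depends explicitly on time, the transformation adds the usual term $-\int y_\alpha(\partial_tN^\alpha)_e$, with the derivative taken at fixed $e^k{}_\alpha$. The precise form of result (A) is as follows.

\emph{Hamilton's equations for (\ref{H}) are symmetric hyperbolic throughout phase space. For integer $\ell>d/2+1$, initial data $(e,\pi)$ in the Sobolev space $H^{\ell+1}\times H^\ell$ have a unique solution on some time interval, continuous in that space and depending continuously on the data. If the data are smooth and satisfy the Gaussian, Hamiltonian, and momentum constraints, then so does the solution, and its vierbein solves Einstein's equations.}

The last term of (\ref{H}) decouples from the rest and gives
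\begin{subequations}
\label{rot}
\begin{align}
 (\partial_t-\bar N^\alpha\partial_\alpha)O&=\Omega O,\\
 \partial_t\rho-\partial_\alpha(\bar N^\alpha\rho)&=[\Omega,\rho].
\end{align}
\end{subequations}
The other terms are the Legendre transform of
\begin{equation}
\label{L}
 L=N\sqrt q\Bigl(K_{\alpha\beta}K^{\alpha\beta}-K^2+R-2\Lambda
 -\frac{Z_\alpha Z^\alpha}{2\cT}\Bigr),
\end{equation}
where $K_{\alpha\beta}=(\partial_tq_{\alpha\beta}-2D_{(\alpha}N_{\beta)})/2N$ and
\begin{equation}
\label{Zdef}
 Z^\alpha=\frac{\partial_tN^\alpha-U^\alpha}{N^2},\qquad
 y_\alpha=-\frac{\sqrt q\,Z_\alpha}{\cT N}.
\end{equation}

\subsection{Gauge condition on the Lorentz connection}

Where the Gaussian constraints hold, $q_{\alpha\beta}$ obeys its ADM equation of motion. The evolution of $\be_\alpha$ is then Hamilton's torsion equation for a unique $\bGamma_t$. Changing $f^\alpha$ and $\Omega_{ab}$ changes $\partial_t\be_\alpha$ by an arbitrary infinitesimal Lorentz transformation. They are thus free sources in a gauge condition on $\bGamma_t$.

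The condition is simple near Minkowski space. For $e_{k\kappa}=\eta_{k\kappa}+\tfrac12h_{k\kappa}+\lambda_{k\kappa}$, with $h$ symmetric and $\lambda$ antisymmetric, the linearized torsion-free connection is
\begin{equation}
\label{Gammalin}
 \Gamma_{kl\kappa}=\tfrac12(\partial_lh_{k\kappa}-\partial_kh_{l\kappa})
 -\partial_\kappa\lambda_{kl}.
\end{equation}
For $\bar N^\alpha=0$ one has $e_{at}=0$, and $Z^\alpha=0$ together with (\ref{rot}) gives
\begin{subequations}
\label{Gammat}
\begin{align}
 \Gamma_{a0t}&=\cT\Delta_a+(\cL-\cT)\,\partial_a\ln\sqrt q+f_a,\\
 \Gamma_{abt}&=\tfrac12(\partial_bN_a-\partial_aN_b)-\Omega_{ab}.
\end{align}
\end{subequations}
The acceleration of the observers is tied to the spatial Christoffel symbols, and the rotation of their axes is tied to their vorticity.

No solution is excluded. Take any smooth, suitably oriented vierbein with spacelike slices that solves Einstein's equations, and any constant $\sigma>0$. Choose ${\cal N}=Q(t,x)\,q^{\sigma/2}$ and $\bar N^\alpha$ to satisfy (\ref{lapse}), $f^\alpha$ to make $Z^\alpha$ vanish, and $\Omega$ to satisfy (\ref{rot}). The given vierbein is then a trajectory of (\ref{H}). For $d=3$ the sources $Q,\bar N^\alpha,f^\alpha,\Omega_{ab}$ number ten, one for each gauge freedom.

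\section{Symmetric hyperbolicity}
\label{hyp}

\subsection{Definitions}
\label{defs}

Denote generic coordinates by $v$ and their momenta by $w$, and let $u=(\partial_\alpha v,w)$. After integration by parts, each Hamiltonian density in this paper is a polynomial of degree two in $u$, with coefficients smooth in $t,x,v$. The \emph{frozen system} at a point $(t,x,v)$ is the linear system generated by the homogeneous quadratic part, with its coefficients held at their values at that point.

The definitions of hyperbolicity are those of Gundlach \& Mart\'{\i}n-Garc\'{\i}a \cite{GMG}. Strong hyperbolicity implies that solutions of the frozen system satisfy
\begin{equation}
\label{strong}
 \|u(t)\|_{L^2}\le{\rm const}\,\|u(0)\|_{L^2}.
\end{equation}
Symmetric hyperbolicity, the stronger property, means that the frozen equations imply
\begin{equation}
\label{cons}
 \partial_tE+\partial_\alpha F^\alpha=0
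\end{equation}
for quadratic forms $E(u)$ and $F^\alpha(u)$ that depend smoothly on $(t,x,v)$, with $E$ positive definite. Appendix~\ref{wp} shows that this gives the nonlinear well-posedness stated in (A).

The transformations (\ref{pdef}) and (\ref{point}) act on $u$ by pointwise invertible linear maps, up to lower-order terms. They therefore preserve both properties. Equations~(\ref{rot}) have the energy $|\nabla O|^2+|\rho|^2$, so only the Lagrangian (\ref{L}) remains to be examined.

\subsection{Principal part}

The Lagrangian (\ref{L}) keeps its form under constant linear changes of coordinates that preserve the slices. The frozen values may therefore be taken to be $q_{\alpha\beta}=\delta_{\alpha\beta}$, $N=1$, and $N^\alpha=0$. Write the perturbations as
\begin{equation}
 \delta q_{ab}=\hh_{ab}+\frac2d\,\phi\,\delta_{ab},\quad
 \delta N=\sigma\phi,\quad \delta N_a=s_a,
\end{equation}
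with $\hh_{ab}$ trace-free. Abbreviate
\begin{equation}
 j_a=\partial_b\hh_{ab},\quad
 \omega_{ab}=\partial_as_b-\partial_bs_a,\quad
 |\omega|^2=\tfrac12\omega_{ab}\omega_{ab}.
\end{equation}
Then $\Delta_a=j_a-(2m-1)\partial_a\phi$. Let a dot denote a time derivative, and let $\doteq$ denote equality of quadratic parts up to a total derivative. The pieces of (\ref{L}) are
\begin{subequations}
\label{pieces}
\begin{align}
 K_{ab}K_{ab}-K^2\doteq{}&\tfrac14|\dot{\hh}|^2-\dot{\hh}_{ab}\partial_as_b
 +\tfrac12|\omega|^2\nonumber\\
 &-m\dot\phi^2+2m\dot\phi\dv s,\\
 N\sqrt q\,R\doteq{}&-\tfrac14|\nabla\hh|^2+\tfrac12|j|^2-\nu\,j\cdot\nabla\phi\nonumber\\
 &+m(\sigma+\nu)|\nabla\phi|^2,\\
 Z_a={}&\dot s_a-\cT j_a+\nu\,\partial_a\phi .
\end{align}
\end{subequations}
The last line uses (\ref{speedid}).

The term $-|Z|^2/2\cT$ cancels three terms. Its part $\dot s\cdot j\doteq\dot{\hh}_{ab}\partial_as_b$ removes the coupling of $\hh$ to $s$. Its part $\nu\,j\cdot\nabla\phi$ removes the coupling of $\hh$ to $\phi$. It also removes $|\nabla\phi|^2$, because $\nu^2/2\cT=m(\sigma+\nu)$. These cancellations are the reason for the choice (\ref{speeds}). The coefficient of $\dot\phi\dv s$ becomes $2m-\nu/\cT=-2m\sigma/\nu$.

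Set $\psi=\nu\phi/\sigma$, and note that $\cL/\cT=2m\sigma^2/\nu^2$. What remains is
\begin{align}
\label{L2}
 L\doteq{}&\tfrac14\bigl[|\dot{\hh}|^2-|\nabla\hh|^2+2(1-\cT)|j|^2\bigr]\nonumber\\
 &-\frac1{2\cT}\bigl[|\dot s|^2-\cT|\omega|^2
 +\cL(\dot\psi^2+2\dot\psi\dv s)\bigr].
\end{align}
The field $\hh$ decouples, and the equations for $s$ and $\psi$ are
\begin{subequations}
\label{spsi}
\begin{align}
 \ddot s_a&=\cT\,\partial_b\omega_{ba}-\cL\,\partial_a\dot\psi,\\
 \dot\Theta&=0,\qquad \Theta\equiv\dot\psi+\dv s .
\end{align}
\end{subequations}

The characteristic speeds relative to the normal are $0$, $c_{\rm L}$, $c_{\rm T}$, and, for $d\ge3$, the speed of light. Equations~(\ref{rot}) propagate along $\bgamma_0$. All characteristics are causal if $\sigma\le1+\sqrt{2m}$. At equality, which for $d=3$ is $\sigma=1+2/\sqrt3$, both $c_{\rm L}$ and $c_{\rm T}$ equal the speed of light.

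\subsection{Energy}
\label{energy}

For any vector field $s$, define
\begin{equation}
 J(s)=\partial_as_b\,\partial_bs_a-(\dv s)^2 .
\end{equation}
It satisfies two identities,
\begin{subequations}
\label{Jid}
\begin{align}
 \partial_tJ(s)&=2\partial_a(\dot s_b\,\partial_bs_a-\dot s_a\dv s),\\
 |\nabla s|^2&=|\omega|^2+(\dv s)^2+J(s).
\end{align}
\end{subequations}
So any multiple of $J$ may be added to a conserved energy, a device also used in \cite{GMG2}.

For the shift, take
\begin{equation}
\label{Es}
 E_s=|\dot s|^2+\cT|\omega|^2+\cL(\dot\psi^2+\Theta^2)+\epsilon J(s),
\end{equation}
with $\epsilon=\cT\cL/[4(\cT+\cL)]$. By (\ref{spsi}), the time derivative of the terms other than $J$ is $2\partial_b(\cT\dot s_a\omega_{ba}-\cL\dot\psi\dot s_b)$. Since $\dot\psi^2+\Theta^2\ge\frac12(\dv s)^2$, equation~(\ref{Jid}) gives
\begin{equation}
 E_s\ge|\dot s|^2+\epsilon|\nabla s|^2+\tfrac12\cL(\dot\psi^2+\Theta^2).
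\end{equation}

The gradient of $\psi$ is controlled by a second conserved energy. The vector $X=\dot s+\cL\nabla\psi$ obeys the Maxwell equations
\begin{equation}
 \dot X_a=\cT\,\partial_b\omega_{ba},\qquad
 \dot\omega_{ab}=\partial_aX_b-\partial_bX_a .
\end{equation}
Hence $E_\psi=|X|^2+\cT|\omega|^2$ satisfies $\partial_tE_\psi=2\cT\partial_b(X_a\omega_{ba})$.

For the trace-free metric, put $T_{cab}=\partial_c\hh_{ab}$ and $\theta=1/(1+\cL)$, and take
\begin{align}
 E_h={}&|\dot{\hh}|^2+|T|^2-2(1-\cT)|j|^2\nonumber\\
 &-\theta\,(T_{cab}T_{acb}-|j|^2).
\end{align}
The first line is four times the canonical energy of the first line of (\ref{L2}). The second line is $-\theta$ times the sum of $J$ over the columns of $\hh$. So $E_h$ is conserved. To see that it is positive, write
\begin{equation}
 T_{cab}=T^\circ_{cab}+\delta_{ca}z_b+\delta_{cb}z_a-\frac2d\,\delta_{ab}z_c ,
\end{equation}
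where $j=Mz$ and $M=(d+2)m$. Then $T^\circ$ is trace-free on every pair of indices, so there are no cross terms between $T^\circ$ and $z$. The $z$ part contributes $2M|z|^2$ to $|T|^2$ and $-dM|z|^2$ to $T_{cab}T_{acb}-|j|^2$. Also $T^\circ_{cab}T^\circ_{acb}\le|T^\circ|^2$. With (\ref{speedid}), it follows that
\begin{align}
 E_h\ge{}&|\dot{\hh}|^2+(1-\theta)|T^\circ|^2\nonumber\\
 &+M\bigl[(d+2)\cL-(1-\theta)d\bigr]|z|^2 .
\end{align}
The bracket is positive because $1-\theta<\cL$.

The sum $E_h+E_s+E_\psi$ is thus conserved and positive definite in all first derivatives of $\hh$, $s$, and $\phi$. These derivatives are linearly equivalent to $u$. The energy and its flux are covariant under spatial rotations and reflections, so they define smooth functions of the frozen $q_{\alpha\beta}$, $N$, $N^\alpha$, and $\sigma$. This proves symmetric hyperbolicity.

\subsection{Propagation of the constraints}

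Consider a smooth solution that satisfies all the constraints at $t=0$. Equation~(\ref{rot}) is homogeneous in $\rho$, so $\rho=0$ at all times.

For the other constraints, regard $N$ as independent in (\ref{Udef}), (\ref{L}), and (\ref{Zdef}), while $\cL$ and $\cT$ remain functions of $t,x,q$. Impose the lapse law by adding $N\sqrt q\,\chi\ln(N/{\cal N})$ to $L$, and define the multiplier $\chi$ by the equation obtained on varying $N$. The resulting action is stationary under all variations of the spacetime metric.

Take the variation to be the Lie derivative along a compactly supported vector with normal part $\vartheta$ and spatial part $\xi$. The Einstein terms are invariant. Use an orthonormal frame adapted to the slices, with a dot now denoting the normal derivative. To highest order in derivatives of $\vartheta$ and $\xi$, the variations are $\delta N=\dot\vartheta$, $\delta N_a=\dot\xi_a-\partial_a\vartheta$, and $\delta q_{ab}=2\partial_{(a}\xi_{b)}$. To the same order,
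\begin{subequations}
\begin{align}
 \delta Z&=\ddot\xi-\cT\nabla^2\xi-(\cL-\cT)\nabla\dv\xi,\\
 \delta\ln(N/{\cal N})&=\dot\vartheta-\sigma\dv\xi .
\end{align}
\end{subequations}
Every term in the variation of the action contains a factor of $Z$ or $\chi$. Integration by parts therefore gives
\begin{subequations}
\label{subsid}
\begin{align}
 \ddot Z&\simeq\cT\nabla^2Z+(\cL-\cT)\nabla\dv Z+\sigma\cT\nabla\chi,\\
 \dot\chi&\simeq0 .
\end{align}
\end{subequations}
Here $\simeq$ omits terms linear in $\chi$, $Z$, and the first derivatives of $Z$, with smooth coefficients determined by the solution.

The principal part of (\ref{subsid}) is (\ref{spsi}), with $s=Z$, $\Theta=-\sigma\cT\chi/\cL$, and $\dot\psi$ replaced by $\Theta-\dv Z$. With these substitutions in (\ref{Es}), the integral ${\cal E}=\int(E_s+|Z|^2)$ obeys $d{\cal E}/dt\le{\rm const}\,{\cal E}$.

At $t=0$ the Gaussian constraints make $Z$ and its spatial derivatives vanish. The equations from varying $N$ and $N^\alpha$ then reduce to $\sqrt q\,\chi=C$ and $\partial_ty_\alpha=-C_\alpha$, both of which vanish. Thus ${\cal E}(0)=0$, and $Z=\chi=0$ at all times. The added terms in the action then have zero first variation, so the metric satisfies all of Einstein's equations. This completes the proof of (A).

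\section{Prescribing the Lorentz connection}
\label{presc}

The gauge condition (\ref{Gammat}) makes $\bGamma_t$ depend on derivatives of the vierbein. This section asks whether $\bGamma_t$ can instead be a given function. From here on $d=3$.

\subsection{The unmodified equations}

Linearize the vacuum equations of \cite{Hamilton} about Minkowski space, with $\be_t=\bgamma_0$ and $\bGamma_t=0$. The 12 torsion equations of motion are $\partial_te_{k\alpha}=\Gamma_{k0\alpha}$. The 12 curvature equations of motion set to zero the components ${\cal G}^\alpha{}_k$ of the Einstein tensor of $\bGamma$. The 6 identities set to zero the trace-free part of the spatial torsion $S_{\gamma\alpha\beta}$.

For any periodic function $g(x^1)$, take the only independent nonzero perturbations to be
\begin{equation}
\label{example}
 \Gamma_{122}=\Gamma_{133}=g,\quad
 \Gamma_{101}=-t\,g',\quad
 \delta e_{11}=-\tfrac12t^2g' .
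\end{equation}
The torsion equations of motion hold. The independent nonzero curvatures are
\begin{equation}
 R^{12}{}_{12}=R^{13}{}_{13}=-R^{01}{}_{01}=g',
\end{equation}
so ${\cal G}^\alpha{}_k=0$. The spatial torsion is $S_{212}=S_{313}=g$. It is static and pure trace, so the identities hold, and so do their time derivatives. The gravitational magnetic field, which is the trace-free part of $\Gamma_{abc}$, is zero.

Thus (\ref{example}) solves both the 24 equations and their prolongation. For $g=\sin kx^1$ the initial data are bounded independently of $k$, while the connection at time $t$ has size $kt$. Neither system is strongly hyperbolic in this gauge.

The solution violates the Hamiltonian and Gaussian constraints. Agreement with the WEBB equations on the constraint surface therefore does not suffice to transfer their hyperbolicity.

\subsection{An obstruction}
\label{obstruction}

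The failure cannot be repaired by another choice of lapse and shift, or by adding Gaussian constraints to the Hamiltonian. Consider any Hamiltonian
\begin{equation}
\label{class}
 H=\int\bigl(NC+N^\alpha C_\alpha+\mu_I\Phi^I\bigr),
\end{equation}
where $C$ and $C_\alpha$ are formed with $P^{\alpha\beta}=\frac12e^{k(\alpha}p_k{}^{\beta)}$. Each of $N$ and $N^\alpha$ is either an extra coordinate or a smooth function of $t$, $x$, and the coordinates. The $\Phi^I$ are the $G^{kl}$ together with the momenta of any extra coordinates. The $\mu_I$ are affine in $u$, with coefficients smooth in $t,x,v$. This class contains (\ref{H}). Assume that it admits the vierbein $e^k{}_\kappa=\delta^k_\kappa$. The general part of result (B) is as follows.

\emph{Suppose that on $\Phi^I=0$ the flow of (\ref{class}) makes $\Gamma_{abt}$ a function of $t$, $x$, and the undifferentiated coordinates alone. Then the system is not strongly hyperbolic at the Minkowski vierbein.}

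The frozen system has canonical pairs $(h_{ab},P^{ab})$ and $(\lambda_{ab},G^{ab})$, along with the remaining $\Phi^I$ and their conjugates. Let $s_a$ be the perturbation of the shift. By (\ref{Gammalin}), the hypothesis requires $\dot\lambda_{ab}=\frac12(\partial_bs_a-\partial_as_b)$ on $\Phi^I=0$. This fixes the term of the frozen Hamiltonian linear in $G^{ab}$, so that
\begin{align}
\label{H2}
 H_2=H_{\rm ADM}+\int\Bigl[&\delta N\,C+s_a\tilde C_a
 +\tfrac12G^{ab}({\cal Q}G)_{ab}\nonumber\\
 &+{\textstyle\sum'}\mu_I\Phi^I\Bigr].
\end{align}
Here $H_{\rm ADM}$ is the quadratic ADM Hamiltonian at unit lapse and zero shift, and ${\cal Q}$ is a constant symmetric operator on the three components $G^{ab}$. The primed sum runs over the remaining $\Phi^I$. The linearized constraints are
\begin{equation}
 C=\nabla^2h_{aa}-\partial_a\partial_bh_{ab},\quad
 \tilde C_a=-\partial_b(2P^{ab}+G^{ab}).
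\end{equation}

The quantities $C$, $\tilde C_a$, and all the $\Phi^I$ commute with one another. The only nonzero bracket of any of them with $H_{\rm ADM}$ is $\{C,H_{\rm ADM}\}=\partial_a\tilde C_a$. Hence the subspace on which $C$, $\tilde C_a$, and the primed $\Phi^I$ vanish is invariant, and $G^{ab}$ is constant in time on it. On this subspace
\begin{subequations}
\begin{align}
 \dot h_{ab}&=2K_{ab}+\partial_as_b+\partial_bs_a,\\
 \dot\lambda_{ab}&=\tfrac12(\partial_bs_a-\partial_as_b)+({\cal Q}G)_{ab},
\end{align}
\end{subequations}
with $K_{ab}=P^{ab}-\frac12\delta_{ab}P^{cc}$. Let $\Gamma_{abc}$ be given by (\ref{Gammalin}), so that it is a linear function of $u$. The shift cancels from its time derivative:
\begin{equation}
\label{Gammadot}
 \dot\Gamma_{abc}=\partial_bK_{ac}-\partial_aK_{bc}-\partial_c({\cal Q}G)_{ab}.
\end{equation}

Now let $G^{12}=-G^{21}=g$ be the only nonzero components of $G^{ab}$, and define the constant $\zeta$ by $({\cal Q}G)_{12}=\zeta g$. There are two families of solutions in the invariant subspace. In the first, $g=\sin kx^3$ and all other initial data vanish. Then
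\begin{equation}
 \dot\Gamma_{123}=-\zeta\,\partial_3g .
\end{equation}
In the second, $g=\sin kx^1$, the initial $P^{12}=P^{21}$ is $g/2$, and all other initial data vanish. The constraint $\tilde C_2=0$ keeps $\partial_1K_{12}=\frac12\partial_1g$ at all times, so
\begin{equation}
 \dot\Gamma_{121}=-(\zeta+\tfrac12)\,\partial_1g .
\end{equation}
The numbers $\zeta$ and $\zeta+\frac12$ cannot both vanish. In at least one family, $\|u(t)\|$ grows like $kt$ from bounded data, which contradicts (\ref{strong}). This proves (B).

The argument has a physical reading. A violation of the Gaussian constraints acts as a static spin density, whose gravitational spin-spin interaction \cite{Wald} makes the frame precess. The precession depends on the angle between the spin and the wavevector. The operator ${\cal Q}$ supplies only a contact interaction, which cannot cancel it at every angle.

\subsection{A compensating field}
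\label{compensate}

A second field of long range can cancel the interaction, much as electromagnetism balances gravity in the Israel-Wilson-Perj\'es spacetimes \cite{Perjes,IW}. Take as coordinates all 16 components of the vierbein and a covector $A_\kappa$, and assume $g_{tt}<0$. Let $\bar\Gamma_{klt}$ and $f^\kappa$ be arbitrary smooth functions of $t$ and $x$. Let $Y^\kappa$ be the contracted spacetime Christoffel symbol minus $f^\kappa$. The Lagrangian is
\begin{align}
\label{LC}
 L={}&\sqrt{-g}\Bigl({\cal R}-2\Lambda-\tfrac12Y_\kappa Y^\kappa
 +\frac{g^{\kappa\mu}g^{\lambda\nu}\partial_\kappa A_\lambda\,\partial_\mu A_\nu}{2g_{tt}}\Bigr)\nonumber\\
 &-G^{kl}\bigl(\Gamma_{klt}-\bar\Gamma_{klt}
 -{\sf e}_k{}^\kappa{\sf e}_l{}^\lambda\partial_\kappa A_\lambda\bigr).
\end{align}
Here ${\cal R}$ is the spacetime scalar curvature, ${\sf e}_k{}^\kappa$ is the inverse vierbein, and $\Gamma_{klt}$ is the torsion-free connection. The first three terms are the generalized harmonic Lagrangian \cite{Brown11}.

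Once second derivatives are integrated by parts, the first line is quadratic in the velocities of $g_{\kappa\lambda}$ and $A_\kappa$, with a nondegenerate Hessian. The second line is linear in velocities, and makes the antisymmetric $G^{kl}$ the momentum conjugate to the Lorentz orientation of the frame. The Legendre transform is therefore a Hamiltonian of the type described in \S\ref{defs}, with 20 coordinates and 20 momenta. Result (C) is as follows.

\emph{This Hamiltonian system is symmetric hyperbolic, and hence well posed as in (A). Suppose that smooth initial data satisfy the Hamiltonian and momentum constraints and $G^{kl}=Y^\kappa=A_\kappa=\partial_tA_\kappa=0$. Then the solution satisfies Einstein's equations, and $\Gamma_{klt}=\bar\Gamma_{klt}$.}

Freeze the coefficients and pass to inertial coordinates. In them $\partial_t$ is a constant timelike vector $\tau$, with $\tau^2=g_{tt}$. Define
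\begin{equation}
 B_k=h_{kl}\tau^l+A_k,\qquad {\cal J}^l=\partial_kG^{kl}.
\end{equation}
By (\ref{Gammalin}), the frozen Lagrangian is
\begin{align}
 L\doteq{}&-\tfrac14\partial h_{kl}\cdot\partial h^{kl}
 +\tfrac18\partial h^k{}_k\cdot\partial h^l{}_l
 +\frac{\partial A_k\cdot\partial A^k}{2\tau^2}\nonumber\\
 &+G^{kl}(\tau\cdot\partial\lambda_{kl}+\partial_kB_l),
\end{align}
and its equations are
\begin{subequations}
\label{frozenC}
\begin{align}
 \Box h_{kl}&={\cal J}_k\tau_l+{\cal J}_l\tau_k-\eta_{kl}\,\tau\cdot{\cal J},\\
 \Box A_k&=-\tau^2{\cal J}_k,\\
 \tau\cdot\partial\lambda_{kl}&=-\partial_{[k}B_{l]},\qquad
 \tau\cdot\partial G^{kl}=0 .
\end{align}
\end{subequations}
The first equation gives $\Box(h_{kl}\tau^l)=\tau^2{\cal J}_k$. Consequently
\begin{equation}
\label{boxB}
 \Box B_k=0 .
\end{equation}
The spin density has dropped out of the field that turns the frame. Appendix~\ref{energyC} uses (\ref{boxB}) to construct a positive conserved energy.

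It remains to propagate the constraints. The first line of (\ref{LC}) is invariant under local Lorentz transformations. Varying the frame at fixed metric therefore gives a linear homogeneous ordinary differential equation in $t$ for $G^{kl}$, so $G^{kl}$ stays zero. Then $A_\kappa$ obeys a linear homogeneous wave equation and also stays zero.

The metric now obeys the generalized harmonic equations. By the classical argument \cite{FB,Brown11}, the Bianchi identity gives a homogeneous wave equation for $Y^\kappa$, and the Einstein constraints give $\partial_tY^\kappa=0$ initially. Hence $Y^\kappa=0$, and Einstein's equations hold. Finally, varying $G^{kl}$ gives $\Gamma_{klt}=\bar\Gamma_{klt}$.

\section{Comparison to WEBB and to metric Hamiltonians}
\label{comp}

Table~\ref{tab} lists the systems discussed in this paper.

\begin{table}[b]
\caption{Equations of motion and hyperbolicity for $d=3$. The first row has $\be_t$ and $\bGamma_t$ prescribed. WEBB is counted as in \cite{Hamilton}.}
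\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Approach & Eqs. & Tetrad & Variational & Hyperbolicity\\
Hamilton \cite{Hamilton} & 24 & yes & yes & not strong\\
WEBB \cite{ERW,BB} & 30 & yes & no & symmetric\\
Richter \cite{Richter} & 18 & no & yes & strong\\
Hilditch-Richter \cite{HR12} & 20 & no & yes & symmetric\\
Equation~(\ref{H}) & 24 & yes & yes & symmetric\\
Equation~(\ref{LC}) & 40 & yes & yes & symmetric
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{WEBB formalism}

WEBB evolves the gravitational magnetic field independently, at the price of six additional constraints. In (\ref{H}) that field remains a derivative of the vierbein, and the constraints are the original ten. WEBB is not subject to the obstruction of \S\ref{obstruction}, because it is not the flow of a Hamiltonian of the form (\ref{class}).

\subsection{Metric Hamiltonians}

Letting the multipliers of the primary constraints depend on the canonical variables is Brown's method \cite{Brown08}. General algebraic lapse laws were used in non-Hamiltonian systems by Sarbach \& Tiglio \cite{ST}. The importance of the coupling between constraint violations and gauge modes was emphasized by Hilditch \& Richter \cite{HR16}.

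The closest precedent for (A) is Richter's fixed-lapse system \cite{Richter}. For $d=3$ and $\sigma=1$, equation~(\ref{speeds}) gives $\cT=4/7$ and $\cL=3/7$, and (\ref{L}) has the principal part of his system. Section~\ref{energy} strengthens its strong hyperbolicity to symmetric hyperbolicity, and extends it to every $d\ge2$ and every lapse law with $\sigma>0$. Equation~(\ref{lapse}) then places the system inside the tetrad phase space. There the extra momenta of the metric formulation become Gaussian constraints that were already present.

\section{Summary}

The 12 spatial components of the vierbein and their 12 momenta are enough for a local Hamiltonian formulation of vacuum general relativity with symmetric hyperbolic equations. The Hamiltonian is (\ref{H}). Its nonlinear Cauchy problem is well posed, its constraints propagate, and its gauge sources can reproduce any vacuum vierbein with spacelike slices.

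Within the class (\ref{class}), some dependence of $\bGamma_t$ on derivatives of the fields is necessary. Prescribing even the rotational part of $\bGamma_t$ destroys strong hyperbolicity, because violations of the Gaussian constraints interact like spins. When a prescribed connection is wanted, the auxiliary field in (\ref{LC}) cancels this interaction and restores symmetric hyperbolicity.

\appendix

\section{The conjugate momentum}
\label{mom}

Let $\Sigma^\alpha_{kl}=\sqrt q\,n_{[k}e_{l]}{}^\alpha$. Split the spatial connection as $\Gamma_\alpha=\tilde\Gamma_\alpha+{\cal C}_\alpha$. Here $\tilde\Gamma_\alpha$ is the unique Lorentz connection whose covariant derivative $\tilde D_\alpha$ annihilates $n^k$ and $e^k{}_\beta$, with the Levi-Civita connection of $q_{\alpha\beta}$ acting on coordinate indices. The condition $\tilde D_\alpha n^l=0$ and its variation give
\begin{equation}
 n_k\tilde\Gamma^{kl}{}_\alpha=\partial_\alpha n^l,\qquad
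 n_k\,\delta\tilde\Gamma^{kl}{}_\alpha=\tilde D_\alpha\delta n^l .
\end{equation}
The first equation shows that $W=2\int\Sigma^\alpha_{kl}\tilde\Gamma^{kl}{}_\alpha$. The second shows that
\begin{equation}
 \Sigma^\alpha_{kl}\,\delta\tilde\Gamma^{kl}{}_\alpha
 =\partial_\alpha(\sqrt q\,e_l{}^\alpha\delta n^l),
\end{equation}
which integrates to zero. Hence $\delta W=2\int\tilde\Gamma^{kl}{}_\alpha\delta\Sigma^\alpha_{kl}$, and (\ref{pidef}) and (\ref{pdef}) give
\begin{equation}
\label{pC}
 p_k{}^\alpha\delta e^k{}_\alpha=2\,{\cal C}^{kl}{}_\alpha\,\delta\Sigma^\alpha_{kl}.
\end{equation}
Since the integrand of $W$ is linear in first derivatives, $\delta W/\delta e$ is linear in $\partial_\alpha e$.

The vacuum Gaussian constraints of \cite{Hamilton} say that $\Sigma^\alpha$ has zero covariant divergence with respect to $\Gamma_\alpha$. That is, $[{\cal C}_\alpha,\Sigma^\alpha]=0$. Equivalently, (\ref{pC}) vanishes for every Lorentz variation, which is $G^{kl}=0$. When the identities also hold, the spatial torsion vanishes and
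\begin{equation}
 {\cal C}^{kl}{}_\alpha=K_\alpha{}^\beta(n^ke^l{}_\beta-n^le^k{}_\beta),
\end{equation}
with $K_{\alpha\beta}$ symmetric. Equation~(\ref{pC}) then equals $\sqrt q(K^{\alpha\beta}-Kq^{\alpha\beta})\delta q_{\alpha\beta}$. The remaining constraints are the Gauss-Codazzi equations (\ref{constraints}).

\section{From energy to well-posedness}
\label{wp}

For a Hamiltonian of the type in \S\ref{defs}, $\partial_tv$ is a function of $t$, $x$, and ${\cal U}=(v,u)$. Differentiating that equation in space and adjoining the equation for $w$ gives
\begin{equation}
\label{firstorder}
 \partial_tu={\cal A}^\alpha(t,x,v)\,\partial_\alpha u+{\cal B}(t,x,{\cal U}),
\end{equation}
where the ${\cal A}^\alpha$ are the matrices of the frozen system.

Write $E=u^\top Su$ and $F^\alpha=u^\top S^\alpha u$, with $S$ and $S^\alpha$ symmetric. The conservation law (\ref{cons}) says that $u^\top(S{\cal A}^\alpha+S^\alpha)\partial_\alpha u=0$ whenever the first block of $u$ is a gradient. At any one point, $u$ can be chosen independently of $\partial_\alpha u$. Hence $(S{\cal A}^\alpha+S^\alpha)\partial_\alpha u=0$ for all such fields. One may therefore replace ${\cal A}^\alpha$ by $-S^{-1}S^\alpha$ in (\ref{firstorder}).

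The result is a first-order quasilinear symmetric hyperbolic system for ${\cal U}$. For $\ell>d/2+1$, such a system has a unique local solution continuous in $H^\ell$ and depending continuously on its data, and smooth data give smooth solutions \cite{Kato,Taylor}. Every solution of Hamilton's equations solves this system, which proves uniqueness.

For existence, the first block of $u$ must be shown to remain equal to $\partial_\alpha v$. Write Hamilton's equations as $\partial_t(v,w)={\cal F}(v,w)$, and regularize them to
\begin{equation}
 \partial_t(v,w)={\cal M}_\varepsilon{\cal F}({\cal M}_\varepsilon v,{\cal M}_\varepsilon w),
\end{equation}
where ${\cal M}_\varepsilon$ is a convolution mollifier. Mollification commutes with derivatives. So ${\cal U}_\varepsilon=(v_\varepsilon,\partial_\alpha v_\varepsilon,w_\varepsilon)$ solves the same regularization of the symmetric hyperbolic system.

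The usual $H^\ell$ estimate, weighted with $S$, is uniform in $\varepsilon$, because $[{\cal M}_\varepsilon,S]\partial_\alpha$ is uniformly bounded on $L^2$ by Friedrichs' lemma. As in the standard existence proof \cite{Taylor}, a subsequence of ${\cal U}_\varepsilon$ converges to the solution of the symmetric hyperbolic system. The limit inherits the gradient property, and so it solves Hamilton's equations.

\section{Energy of the compensated system}
\label{energyC}

Work in the rest frame of $\tau$. Dots and $\nabla$ now refer to that frame, and $B_k$ is divided by $|\tau|$. Write $B$ for its spatial part, and put $r_a=\varepsilon_{abc}\lambda_{bc}$ and $b_a=2\lambda_{0a}$. Equations~(\ref{frozenC}) give
\begin{equation}
 \dot G^{kl}=0,\qquad \dot r=-\curl B,\qquad \dot b=\nabla B_0-\dot B .
\end{equation}
There are three kinds of conserved currents, each written below as a density and a flux.

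First, each component $z$ of $h_{kl}$ or $A_k$ obeys $\ddot z=\dv(\nabla z-I)$, where $I$ is a linear combination of the static $G^{kl}$. This gives the current
\begin{equation}
 \bigl(\dot z^2+|\nabla z-I|^2,\ -2\dot z\,(\nabla z-I)\bigr).
\end{equation}

Second, by (\ref{boxB}) the quantities
\begin{equation}
 G^{kl},\quad \dv r,\quad \curl(b+B),\quad \dv(b+B)-\dot B_0
\end{equation}
are static. The square of each component is a conserved density with zero flux.

Third, by (\ref{boxB}) the vector $\Xi=\curl r-\dot B$ obeys $\dot\Xi=-\nabla\dv B$ and $\dv\dot B=-\dv\Xi$. This gives the current
\begin{equation}
 \bigl(|\Xi|^2+(\dv B)^2,\ 2(\dv B)\,\Xi\bigr).
\end{equation}

In every case the magnitude of the flux is at most the density. The slices of constant $t$ are spacelike. The density of a current through them is therefore a positive multiple of its rest-frame density minus ${\sf v}\cdot{\rm flux}$, for a fixed vector ${\sf v}$ with $|{\sf v}|<1$. The sum of all the currents thus has density through the slices bounded below by a positive constant times
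\begin{align}
 &|\partial h|^2+|\partial A|^2+|G|^2+|\curl r|^2+(\dv r)^2\nonumber\\
 &\qquad+|\curl b|^2+(\dv b)^2 ,
\end{align}
where the norms are Euclidean in the rest frame and $\partial$ includes time derivatives.

Now add $\epsilon$ times the identically conserved currents (\ref{Jid}) with densities $J(r)$ and $J(b)$. Their fluxes are bounded by a constant times $|\partial B|(|\nabla r|+|\nabla b|)$, and $\partial B$ is already controlled. By the second identity in (\ref{Jid}), the total density is positive definite in $(\partial h,\partial A,G,\nabla\lambda)$ for all sufficiently small $\epsilon>0$.

These variables are linearly equivalent to $u$. Indeed, $\tau\cdot\partial\lambda$ is determined by $\partial B$, and $\tau$ is transverse both to its own rest space and to the slices. The construction is independent of the orientation of the rest frame. The bound on $\epsilon$ is locally uniform in the frozen vierbein, so a partition of unity gives a smooth choice of $\epsilon$. This proves the symmetric hyperbolicity asserted in \S\ref{compensate}.

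\end{document}
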